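\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{facts}[theorem]{Facts}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\db}{\bar\partial}
\newcommand{\ke}{K\"ahler-Einstein\ }
\newcommand{\kr}{K\"ahler-Ricci\ }
\DeclareMathOperator{\Aut}{Aut}
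\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The rate of the K\"ahler-Ricci flow on del Pezzo surfaces]
{The rate of convergence of the K\"ahler-Ricci flow on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all del Pezzo surfaces of degree at most four, the best exponent in the exponential convergence of the K\"ahler-Ricci flow is determined up to an absolute constant. It is the square of the Weil-Petersson distance to the degenerate surfaces with infinite automorphism group. An exact asymptotic formula is obtained near each of these degenerations. The proof rests on simultaneous resolution and a second variation formula for fibre integrals.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Fano manifold of dimension $n$. We consider the \kr flow
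\begin{equation}\label{RF}
\frac{\partial}{\partial t} g_{i\bar j}=-R_{i\bar j}+g_{i\bar j}
\end{equation}
for K\"ahler forms $\omega=i\sum g_{i\bar j}\,dx^i\wedge d\bar x^j$ in $2\pi c_1(X)$. By \cite{Cao}, its solutions exist for all positive times. Using multiplier ideal sheaves, Heier \cite{Heier} proved exponential convergence to a \ke metric, for invariant initial data, on the del Pezzo surface of degree five and on the surfaces of degree four with the largest automorphism groups. The following more general result is known.

\begin{theorem}[\cite{Tian,TZ,PSSW,CS,GPS}]\label{known}
Every del Pezzo surface other than $\PP^2$ blown up in one or two points has a \ke metric. On a Fano manifold with a \ke metric, every solution of \eqref{RF} converges to a \ke metric, exponentially fast in every $C^l$-norm.
\end{theorem}

This theorem does not say how large the exponent is, or how it depends on $X$. These questions are the subject of the present paper.

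\begin{definition}
Let $X$ be a \ke Fano manifold with finite automorphism group. Its {\it rate} $\rho(X)$ is the supremum of all $c$ such that every solution of \eqref{RF} satisfies $\|g(t)-g_{KE}\|_{C^l}=O(e^{-ct})$ for all $l$.
\end{definition}

A standard linearization shows that the supremum is attained and equals $\lambda_1-1$, where $\lambda_1$ is the first eigenvalue of the \ke metric (Lemma \ref{rate}). The role of this gap is familiar from \cite{CT,PS,PSSW}. The difficulty is that the metric is not explicit, and that it becomes singular as the gap closes.

The del Pezzo surfaces which have moduli are those of degree $d\leq 4$. Let $M_d$ be their moduli space and $\overline M_d$ its Gromov-Hausdorff compactification, which was described algebraically in \cite{MM,OSS}. Let $\Sigma_d\subset\overline M_d$ be the set of surfaces with infinite automorphism group. For $X\in M_d$, let $D(X)$ be the infimum of the Weil-Petersson lengths of the paths in $M_d$ which start at $X$ and converge to a point of $\Sigma_d$.

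For $X_0\in\Sigma_d$, the identity component of $\Aut(X_0)$ is a torus. Its Lie algebra $\ft$ carries the $L^2$-norm $\|\cdot\|$ on vector fields. In Section \ref{moduli} we parametrize the surfaces near $X_0$ by the torus orbits in a hermitian vector space $E$. The coordinates on $E$ are the periods of the vanishing cycles, together with the equisingular moduli.

\begin{maintheorem}\label{main}
Let $X$ range over the del Pezzo surfaces of degree $d\leq 4$.
\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that
\begin{equation*}
C^{-1}D(X)^2\leq\rho(X)\leq C\,D(X)^2.
\end{equation*}
\item[(ii)] Let $X$ tend to $X_0\in\Sigma_d$, and let $z\in E$ be a shortest vector in an orbit representing $X$. Then
\begin{equation*}
\rho(X)=(1+o(1))\min_{0\neq\xi\in\ft}\frac{|\xi z|^2}{\|\xi\|^2}.
\end{equation*}
\end{enumerate}
\end{maintheorem}

No condition is imposed on the way in which $X$ approaches $X_0$. For five or six points blown up, the rate can be read off from the equations of $X$.

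\begin{theorem}\label{explicit}
\begin{enumerate}
\item[(i)] Let $X=\{\sum x_i^2=\sum\nu_ix_i^2=0\}\subset\PP^4$ be a del Pezzo surface of degree four. Move $\nu_0,\dots,\nu_4\in\PP^1=S^2$ by a M\"obius transformation so that their center of mass is the center of the sphere. Let $\delta$ be the least distance between two of the resulting points. Then $C^{-1}\delta\leq\rho(X)\leq C\delta$ with an absolute constant $C$.
\item[(ii)] On smooth cubic surfaces, $\rho$ has a positive lower bound outside each neighborhood of $\{x_1x_2x_3=x_0^3\}\in\overline M_3$. The cubics near this point are
\begin{equation}\label{cubic}
x_1x_2x_3=x_0^3+\sum_{i=1}^3(a_ix_0x_i^2+b_ix_i^3).
\end{equation}
Let $N_i$ be the sum of the squared absolute values of the roots of $t^3+a_it+b_i$. As the $a_i,b_i$ tend to zero through smooth cubics,
\begin{equation*}
\rho(X)=(8+o(1))\,(N_1N_2N_3)^{1/3}.
\end{equation*}
\end{enumerate}
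\end{theorem}

For example, the rate of $x_1x_2x_3=x_0^3+b(x_1^3+x_2^3+x_3^3)$ is asymptotic to $24|b|^{2/3}$.

\begin{remark}
A formula like that in Theorem \ref{main} (ii) is suggested by the moment map picture. Near a smooth limit, that picture reduces to finite dimensions by work of Sz\'ekelyhidi \cite{Sz}. Lam \cite{Lam} recently used such a reduction to describe the flow on a K-semistable manifold whose polystable degeneration is smooth. However, all surfaces in $\Sigma_d$ are singular. The gluing theorems of Spotti \cite{Spotti} and Biquard-Rollin \cite{BR} describe smoothings of orbifolds without holomorphic vector fields, so they do not apply at $\Sigma_d$. We use no gluing. Proposition \ref{balance} takes the place of a balancing condition of the kind found in \cite{AP}. The asymptotics of the Weil-Petersson metric, which enter through Proposition \ref{isometry}, are among the questions discussed in \cite{Spotti2}.
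\end{remark}

\section{Moduli and basic properties of degenerate del Pezzo surfaces}\label{moduli}

On a \ke manifold or orbifold with $R_{i\bar j}=g_{i\bar j}$, let $\mu$ be the volume form scaled to have mass one. It is also a hermitian metric on $-K_X$ with curvature $\omega$. We write $|V|^2=g_{i\bar j}V^i\overline{V^j}$, and similarly for other tensors, and $\|\cdot\|$ for the norm of $L^2(\mu)$. The positive eigenvalues of $-\Delta=-g^{i\bar j}\partial_i\partial_{\bar j}$ are $\lambda_1\leq\lambda_2\leq\cdots$. The tangent sheaf is $\Theta_X$. The Weil-Petersson norm of a class in $H^1(X,\Theta_X)$ is the norm of its harmonic representative.

\begin{facts}[\cite{Tian,DS,OSS,CC}]\label{compact}
Let $d\leq4$. The space $M_d$ is connected, and its members have finite automorphism groups. The space $\overline M_d$ is compact. Its points are \ke orbifolds with isolated singularities, and convergence is smooth away from the singular points of the limit. It contains a toric surface, so $\Sigma_d\neq\emptyset$.

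The Sobolev constants are uniformly bounded, and the eigenvalues converge along convergent sequences. By Matsushima's theorem, $\lambda_1\geq1$, and the multiplicity of the eigenvalue $1$ is $\dim\Aut(X)$.

There is an integer $k$ such that $-kK_X$ is very ample for all $X\in\overline M_d$. An orthonormal basis $s=(s_0,\dots,s_N)$ of $H^0(X,-kK_X)$ satisfies
\begin{equation}\label{partial}
C^{-1}\leq|s|\leq C,\qquad|\nabla s|\leq C.
\end{equation}
If $X_j\to X_0$, then orthonormal bases subconverge uniformly to an orthonormal basis on $X_0$, and the embedded surfaces converge in the Hilbert scheme of $\PP^N$.
\end{facts}

We now fix $X_0\in\overline M_d$, with \ke metric $\omega_0$ and measure $\mu_0$.

\begin{facts}[{\cite[\S3]{OSS}, \cite[\S8]{LWX}, \cite{AHR}}]\label{slice}
The group $G=\Aut(X_0)$ is the complexification of the group of holomorphic isometries. There is a $G$-equivariant semi-universal $\mathbb Q$-Gorenstein deformation of $X_0$. Its base $Z$ is a saturated neighborhood of $0$ in a representation of $G$ of dimension $10-2d+\dim G$. At every $z\in Z$, the Kodaira-Spencer map is surjective with kernel $\Lie(G)z$. A fibre is \ke if and only if the orbit of its base point is closed. This identifies $Z/\!/G$ with a neighborhood of $X_0$ in $\overline M_d$.
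\end{facts}

The identity component $T$ of $G$ is a torus. Indeed, a smooth projective rational surface with a nontrivial action of $SL_2$ is $\PP^2$ or a Hirzebruch surface, and a del Pezzo orbifold with such a minimal resolution has degree at least $8$. Put $r=\dim T$. Write $\ft=\fa\oplus i\fa$, where $i\fa$ is the Lie algebra of the compact torus.

\begin{facts}[\cite{KSB,HP,Slodowy,Kronheimer}]\label{local}
A singular point $p$ of $X_0$ is either a Du Val singularity in $\CC^3$, or the quotient of $y_1y_2=y_3^{lm}$ by $\ZZ_m$ with $m\geq2$. In the first case we put $m=1$. Let $Z_p$ be the base of its semi-universal $\mathbb Q$-Gorenstein deformation. The map $Z\to\prod_pZ_p$ is a submersion at $0$, with kernel $H^1(X_0,\Theta_{X_0})$.

In the Du Val case, $Z_p$ is the quotient of a Cartan algebra $\fh_p$ by the Weyl group. The induced family of hypersurfaces $Y_\alpha\subset\CC^3$, $\alpha\in\fh_p$, has a simultaneous resolution $\tilde Y_\alpha$. The residue forms $\Omega_\alpha$ lift to a holomorphic relative $2$-form on it. The period map $\alpha\mapsto[\Omega_\alpha]$ is a linear isomorphism onto $H^2(\tilde Y_0,\CC)=H^2_c(\tilde Y_0,\CC)$, where the intersection form is negative definite.

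For $m\geq2$, we let $\fh_p=\CC^l$ parametrize the hypersurfaces $Y_\alpha$ with equation $y_1y_2=\prod_i(y_3^m-\alpha_i^m)$. It is a linear subspace of the Cartan algebra of type $A_{lm-1}$. The quotients $Y_\alpha/\ZZ_m$ define a map $\fh_p\to Z_p$.

In both cases, $\fh_p\to Z_p$ is finite, has zero differential at $0$, and is unramified over the smooth fibres.
\end{facts}

By averaging over the compact torus, we choose equivariantly both the maps $Z\to Z_p$ and the identifications of the family near $p$ with the pull-back from $Z_p$. We then linearize the submersion equivariantly, shrinking $Z$ if necessary. The torus acts on $Z_p$ by weighted homotheties. After replacing $T$ by a finite cover, this action lifts to a scalar action on $\fh_p$.

\begin{definition}\label{norm}
Let $E=H^1(X_0,\Theta_{X_0})\oplus\bigoplus_p\fh_p$, with the hermitian norm
\begin{equation*}
|w|^2=\|w_0\|_{WP}^2+\sum_p\frac{\mu_0}{\Omega_0\wedge\overline{\Omega}_0}(p)\;q_p(w_p),
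\qquad q_p(\alpha)=-\frac1m\,[\Omega_\alpha]\cdot[\overline{\Omega}_\alpha].
\end{equation*}
\end{definition}

This norm is invariant under the compact torus. Hence $\fa$ acts by self-adjoint operators, and the weight decomposition $E=\bigoplus E_\chi$, $\chi\in\fa^*$, is orthogonal.

\begin{lemma}\label{volume}
Let $\psi$ be a $\ZZ_m$-invariant cut-off function on $\CC^3$ which equals $1$ near $0$. Then $J_p(\alpha)=\int_{Y_\alpha/\ZZ_m}\psi\,\Omega_\alpha\wedge\overline\Omega_\alpha$ is a smooth function on $\fh_p$. Its complex Hessian at $0$ is $-q_p$.
\end{lemma}

\begin{proof}
Smoothness follows by integrating on the simultaneous resolution. Outside a small ball on which $\psi=1$, the family is pulled back from a smooth family over $Z_p$, by a holomorphic map with zero differential at $0$. We can therefore trivialize the family $\tilde Y_{t\alpha}$ differentiably so that, outside this ball, the derivatives $\partial_t$, $\partial_{\bar t}$, $\partial_t\partial_{\bar t}$ of $\psi$ and of $\Omega_{t\alpha}$ vanish at $t=0$.

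These three derivatives $\gamma_1,\gamma_2,\gamma_3$ of $\Omega_{t\alpha}$ are then closed forms with compact support. Their classes are $[\Omega_\alpha],0,0$. Since $\Omega_0$ is exact,
\begin{equation*}
m\,\partial_t\partial_{\bar t}J_p(t\alpha)|_{t=0}=\int_{\tilde Y_0}\big(\gamma_1\wedge\bar\gamma_1+\gamma_2\wedge\bar\gamma_2+2\re\gamma_3\wedge\overline\Omega_0\big)=[\Omega_\alpha]\cdot[\overline\Omega_\alpha].\qedhere
\end{equation*}
\end{proof}

Let $B\subset E$ be the preimage of $Z$, and let $\cX\to B$ be the induced family, with fibres $X_z$. Let $B^\circ$ be the set of $z$ with $X_z$ smooth. Its points have closed orbits and finite stabilizers. Near $0$, membership in $B^\circ$ is unchanged when the components $z_\chi$ are multiplied by nonzero scalars, because each $\fh_p$ lies in one weight space.

We trivialize the direct image of $-kK$ equivariantly over $Z$, and choose an orthonormal basis of weight vectors on $X_0$. This gives sections $s=(s_a)$ of $-kK_{\cX/B}$ which embed $\cX$ in $\PP^N\times B$. Their weights $\beta_a$ span $\fa^*$. Their norms with respect to the \ke metric of $X_z$ satisfy $\|s_a\|_{e^\tau z}=e^{\beta_a(\tau)}\|s_a\|_z$ for $\tau\in\fa$. The set of {\it normalized points} is
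\begin{equation*}
\cN=\Big\{z\in B^\circ:\ \sum_a(\|s_a\|_z^2-1)\beta_a=0\Big\}.
\end{equation*}

\begin{lemma}\label{normalized}
The set $\cN$ is a submanifold which meets every orbit of $\exp\fa$ in $B^\circ$ exactly once, and transversally. Let $z_j\in B^\circ$ tend to $0$, and let $\hat z_j\in\cN$ be the corresponding normalized points. Then $\hat z_j\to0$. Inside $\cX$, the \ke metrics of $X_{\hat z_j}$ converge to $\omega_0$ smoothly away from the singular points, and the functions $|s_a|$ converge uniformly. The Gram matrices of $s$ tend to the identity.
\end{lemma}

\begin{proof}
The \ke metrics depend smoothly on $z\in B^\circ$, by the implicit function theorem. The point $e^\tau z$ lies in $\cN$ exactly when $\tau$ is a critical point of
\begin{equation}\label{convex}
\sum_a\big(\|s_a\|_z^2e^{2\beta_a(\tau)}-2\beta_a(\tau)\big).
\end{equation}
This function is proper, bounded below, and has positive definite Hessian. The first claim follows.

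For the rest we may pass to subsequences. By Facts \ref{slice}, $X_{z_j}\to X_0$. By Facts \ref{compact}, there are orthonormal bases on $X_{z_j}$ which converge to $s|_{X_0}$. By versality, the embedded surfaces are images of fibres over points $z_j'\to0$ of $Z$, under projective transformations tending to the identity. The convergence statements therefore hold for the fibres over $z'_j$.

By Facts \ref{slice}, $z_j'$ lies in the $G$-orbit of the image of $z_j$. After applying holomorphic isometries of $X_0$, we may assume that $z_j'$ is the image of $e^{\tau_j}z_j$ with $\tau_j\in\fa$. Then $e^{\tau_j}z_j\to0$. At these points $\|s_a\|\to1$, so the minimum point of \eqref{convex} tends to $0$. Thus $\hat z_j=e^{\tau_j+o(1)}z_j$, which proves the lemma.
\end{proof}

\section{The rate as an eigenvalue}\label{eigen}

In this section, $X$ is a \ke Fano manifold of any dimension with finite automorphism group. The first two lemmas are standard.

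\begin{lemma}\label{rate}
We have $\rho(X)=\lambda_1-1$, and the supremum defining $\rho(X)$ is attained.
\end{lemma}

\begin{proof}
Put $\gamma=\lambda_1-1>0$. Write $\omega(t)=\omega_{KE}+i\partial\db\varphi$ with $\int\varphi\,d\mu=0$. Then $\dot\varphi=(\Delta+1)\varphi+Q(\varphi)$, where $Q(\varphi)$ has mean zero and vanishes to second order in $\partial\db\varphi$. By Theorem \ref{known} and interpolation, there is $c>0$ with $\varphi=O(e^{-ct})$ in all Sobolev norms. Then $Q(\varphi)=O(e^{-2ct})$. If $2c\neq\gamma$, Duhamel's formula improves the exponent $c$ to $\min(2c,\gamma)$. After finitely many steps we reach $\gamma$.

Conversely, let $\varphi(0)=\varepsilon f$, where $f$ is a real first eigenfunction of norm one. For small $\varepsilon$, the principle of linearized stability \cite[Theorem 9.1.2]{Lunardi} gives $\|\varphi(t)\|_{C^2}\leq C\varepsilon e^{-2\gamma t/3}$. Hence $e^{\gamma t}\int\varphi f\,d\mu=\varepsilon+O(\varepsilon^2)$ uniformly in $t$. So no larger exponent is possible.
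\end{proof}

Let $X$ be the fibre at $t=0$ of a family over a disc. In local coordinates, a {\it lift} of $\partial_t$ is a smooth field $v=\partial_t+v^i\partial_i$ along $X$. The form $\kappa=\db v$ represents the Kodaira-Spencer class. We call $\kappa$ {\it symmetric} if $g_{i\bar l}\kappa^i_{\bar j}$ is symmetric in $j,l$. In that case
\begin{equation}\label{symm}
|\kappa|^2=\kappa^i_{\bar j}\overline{\kappa^j_{\bar i}},\qquad|\nabla_i\kappa^i|=|\db^*\kappa|.
\end{equation}
Note that the first expression for $|\kappa|^2$ does not involve the metric. For a holomorphic section $s$ of the relative bundle $-kK$, the Lie derivative is $\cL_vs=v(s)-k(\partial_iv^i)s$. It satisfies
\begin{equation}\label{lie}
\db\cL_vs=\kappa^i\nabla_is-k(\nabla_i\kappa^i)s.
\end{equation}

The following lift is the horizontal lift of Siu and Schumacher (see \cite{Schumacher}).

\begin{lemma}\label{horizontal}
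There is a unique lift $v$ such that $\db v$ is harmonic. For this lift, $\db v$ is symmetric and $\partial_t\|s\|^2=\langle\cL_vs,s\rangle$.
\end{lemma}

\begin{proof}
Uniqueness holds because $H^0(X,\Theta_X)=0$. Let $e^{-\phi}$ be the local density of $\mu$ on the fibres. Then $g_{i\bar j}=\phi_{i\bar j}$, and $\det g$ is a constant multiple of $e^{-\phi}$. Put $v^i=-g^{i\bar j}\phi_{t\bar j}$. Then
\begin{equation*}
g_{i\bar l}\kappa^i_{\bar j}=-v(\phi_{\bar l\bar j}),\qquad\partial_iv^i=-v(\log\det g)=v(\phi).
\end{equation*}
The first identity shows that $\kappa$ is symmetric. Applying $\db$ to the second gives $\nabla_i\kappa^i=0$, so $\kappa$ is harmonic. The second identity also says that $\cL_v\mu=0$, which gives the last claim.
\end{proof}

If $-\Delta f=\lambda f$ and $V=g^{i\bar j}f_{\bar j}\partial_i$, then $\db V$ is symmetric, and commuting derivatives gives
\begin{equation}\label{bochner}
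\db^*\db V=(\lambda-1)V.
\end{equation}

\begin{lemma}\label{lipschitz}
The function $\sqrt\rho$ is Lipschitz for the Weil-Petersson metric, with a constant depending only on $n$.
\end{lemma}

\begin{proof}
Identify the fibres by the flow of $v+\bar v$, where $v$ is the horizontal lift. This is parallel transport for the closed form $i\partial\db\phi$, so it preserves $\omega$ and $\mu$. The variation of the inverse metric is a fixed multiple of the real part of $\kappa^{ij}=\kappa^i_{\bar l}g^{j\bar l}$. The function $\lambda_1$ is locally Lipschitz. At a point of differentiability, let $f$ be a real first eigenfunction of norm one. Since $\nabla_i\kappa^{ij}=0$, the Rayleigh principle and \eqref{bochner} give
\begin{equation*}
|\dot\lambda_1|\leq C\Big|\int\kappa^{ij}f_if_j\,d\mu\Big|=C\Big|\int f\kappa^{ij}\nabla_i\nabla_jf\,d\mu\Big|\leq C\sup|f|\,\|\kappa\|\sqrt{\lambda_1\rho}.
\end{equation*}
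The volume is bounded below in terms of $n$. Hence Cheng's eigenvalue estimate and Moser iteration bound $\lambda_1$ and $\sup|f|$ in terms of $n$.
\end{proof}

\section{Small eigenvalues near a degenerate surface}

We first prove a second variation formula. It is in the spirit of the formulas of Berndtsson \cite{Berndtsson} and Donaldson \cite{Donaldson}, but it is local and involves no metric. For a nowhere vanishing relative holomorphic $2$-form $\Omega$, define $\dv v$ by $\cL_v\Omega=(\dv v)\Omega$. It suffices that $\Omega$ be defined up to roots of unity.

\begin{lemma}\label{variation}
Let $Y_t$ be a smooth family of complex surfaces. Let $\psi$ be a real smooth function on the total space whose support is proper over the disc. For every lift $v$, with $\kappa=\db v$,
\begin{equation*}
\partial_t\partial_{\bar t}\Big|_{t=0}\int_{Y_t}\psi\,\Omega\wedge\overline\Omega=\int_{Y_0}I(v)\,\Omega\wedge\overline\Omega,
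\end{equation*}
where
\begin{equation*}
I(v)=\partial\db\psi(v,\bar v)+2\re\big(v(\psi)\overline{\dv v}\big)+\psi\big(|\dv v|^2-\kappa^i_{\bar j}\overline{\kappa^j_{\bar i}}\big).
\end{equation*}
\end{lemma}

\begin{proof}
Both sides are linear in $\psi$. We may therefore work in one chart in which $\Omega=dx^1\wedge dx^2$, so that $\dv v=\partial_iv^i$. The terms of $I(v)$ of degree zero and one in the $v^i$ are $\psi_{t\bar t}$ and $2\re\partial_i(v^i\psi_{\bar t})$. The latter integrates to zero. In the quadratic terms, we integrate by parts to remove all derivatives from $\psi$. The coefficient of $\psi$ becomes
\begin{equation*}
\partial_i\partial_{\bar j}(v^i\overline{v^j})-2\re\partial_i(v^i\overline{\dv v})+|\dv v|^2-\partial_{\bar j}v^i\,\partial_i\overline{v^j},
\end{equation*}
which is zero by the product rule.
\end{proof}

We return to the family $\cX\to B$. Let $z\in\cN$ be close to $0$. Let $\cH_z$ be the space of harmonic $(0,1)$-forms with values in $\Theta_{X_z}$. Let $\cV_z$ be the complex span of the fields $V$ attached to $\lambda_1,\dots,\lambda_r$. These eigenvalues tend to $1$ as $z\to0$. By Lemma \ref{horizontal} and \eqref{bochner}, the orthogonal sum $\cH_z\oplus\db\cV_z$ is thus spanned by symmetric $\db$-closed eigenforms of the Dolbeault Laplacian, whose eigenvalues tend to $0$. Its dimension is $\dim E$.

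Each $\xi\in\ft$ defines a holomorphic field $\hat\xi$ on $\cX$. It lifts $\xi z$ and satisfies $\cL_{\hat\xi}s=\xi s:=(\beta_a(\xi)s_a)_a$. By Facts \ref{slice} and \ref{local}, every $\kappa\in\cH_z\oplus\db\cV_z$ is of the form $\db v$ for a lift $v$ of some $w\in E$, and $v$ is unique up to adding a field $\hat\xi$. We fix $v$, and with it $w$, by the condition
\begin{equation}\label{gauge}
\langle\cL_vs,\xi s\rangle=0\quad\text{for all }\xi\in\ft.
\end{equation}
Both $v$ and $w$ then depend linearly on $\kappa$.

\begin{proposition}\label{isometry}
As $z\to0$ in $\cN$, we have, uniformly in $\kappa\in\cH_z\oplus\db\cV_z$,
\begin{equation*}
|w|=(1+o(1))\|\kappa\|,\qquad\|\cL_vs\|=O(\|\kappa\|).
\end{equation*}
\end{proposition}

\begin{proof}
Consider sequences $z_j\to0$ and $\kappa_j\neq0$, and put $U_j=\cL_{v_j}s$. We scale so that $|w_j|+\|U_j\|+\|\kappa_j\|=1$. It suffices to find a subsequence along which $|w_j|$ and $\|\kappa_j\|$ have the same nonzero limit. We may assume that $w_j\to w$.

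{\it Step 1: bounds.} By \eqref{partial}, \eqref{symm} and \eqref{lie}, $\|\db U_j\|$ is bounded. The Bochner-Kodaira identity then bounds $\|\nabla U_j\|$, and the Sobolev inequality bounds $U_j$ in $L^4$. We have
\begin{equation}\label{affine}
v_j(s_a/s_b)=(U_{j,a}s_b-s_aU_{j,b})/s_b^2.
\end{equation}
Thus $v_j$, regarded as a field in $\PP^N\times E$, is bounded in $L^4(\mu)$.

Near a singular point $p$, let $\Omega$ be the relative form from Facts \ref{local}, and choose $a$ with $s_a(p)\neq0$. The function $h=s_a\Omega^k$ is a holomorphic unit on $\cX$ near $p$, and
\begin{equation*}
k\dv v_j=v_j(h)/h-U_{j,a}/s_a.
\end{equation*}
Hence $\dv v_j$ is bounded in $L^4$ near $p$. The ratio $\Omega\wedge\overline\Omega/\mu$ is a constant multiple of $|h|^{2/k}|s_a|^{-2/k}$. By Lemma \ref{normalized}, it converges uniformly near $p$.

{\it Step 2: the limit.} By interior elliptic estimates, we may assume that $\kappa_j\to\kappa$ and $v_j\to v$ smoothly away from the singular points. We may also assume that
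\begin{equation*}
|\kappa_j|^2\mu\longrightarrow|\kappa|^2\mu_0+\sum_pm_p\delta_p
\end{equation*}
weakly, for some numbers $m_p\geq0$. The form $\kappa$ is symmetric and square integrable, and satisfies $\db\kappa=0$ and $\db^*\kappa=0$. A point of $\CC^2$ has cut-off functions whose gradients tend to zero in $L^2$. Hence these equations hold weakly in the orbifold charts, and $\kappa$ is a smooth harmonic form on the orbifold.

The map $B\to Z_p$ has zero differential at $0$. Therefore the field $v^p=(0,w)$, in the coordinates of $\CC^3\times E$, is a holomorphic lift of $w$ along $X_0$ near $p$, and $\dv v^p=0$. Write $v=v^p+W$. Then $\db W=\kappa$, so $W$ is smooth in the orbifold chart, by the Dolbeault lemma and Hartogs' theorem. It follows that $\kappa$ represents the class $w_0\in H^1(X_0,\Theta_{X_0})$. In particular $\|\kappa\|=\|w_0\|_{WP}$.

{\it Step 3: the masses $m_p$.} Take $\psi$ as in Lemma \ref{volume}, with small support. Apply Lemma \ref{variation} along the line $z_j+tw_j$. By Lemma \ref{volume}, the left-hand side tends to $-q_p(w_p)$.

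On the right-hand side, the terms containing derivatives of $\psi$ are supported away from $p$. The term $|\dv v_j|^2$ does not concentrate at $p$, by Step 1. By \eqref{symm}, the remaining term is $-\psi|\kappa_j|^2$. We obtain
\begin{equation*}
-q_p(w_p)=\int_{X_0}I(v)\,\Omega_0\wedge\overline\Omega_0-m_p\,\frac{\Omega_0\wedge\overline\Omega_0}{\mu_0}(p).
\end{equation*}
The integral is zero. This follows from Lemma \ref{variation}, applied to the constant family of orbifold charts and the lift $\partial_t+W$. Together with Step 2 and Definition \ref{norm}, this shows that $\|\kappa_j\|^2\to|w|^2$.

{\it Step 4: the limit is not zero.} Suppose that $w=0$. Then $\|\kappa_j\|\to0$ and $\|U_j\|\to1$. The field $v$ is a holomorphic vector field on the regular part of $X_0$, so it is given by some $\xi\in\ft$. Thus $U_j\to\xi s$ away from the singular points. By the $L^4$-bound, $\langle U_j,\xi s\rangle\to\|\xi s\|^2=1$. This contradicts \eqref{gauge}.
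\end{proof}

\begin{corollary}\label{consequences}
As $z\to0$ in $\cN$, the following hold.
\begin{enumerate}
\item[(i)] If $r>0$, then $\rho(X_z)=(1+o(1))\min_{0\neq\xi\in\ft}|\xi z|^2/\|\xi\|^2$.
\item[(ii)] Every $\dot z\in T_z\cN$ has Weil-Petersson norm at most $2|\dot z|$, and
\begin{equation*}
|\re\langle\dot z,\xi z\rangle|\leq o(1)\,|\dot z|\,|\xi z|\quad\text{for all }\xi\in\fa.
\end{equation*}
\end{enumerate}
\end{corollary}

\begin{proof}
Let $V\in\cV_z$ have norm one, and put $\kappa=\db V$. Then $v=V-\hat\xi$ and $w=-\xi z$, where $\xi\in\ft$ depends linearly on $V$. Since $\|\kappa\|\to0$, Proposition \ref{isometry} and \eqref{affine} show that $V-\hat\xi\to0$ in $L^2$ away from the singular points. By the Bochner and Sobolev inequalities, $V$ is bounded in $L^4$. Hence $\|\xi\|\to1$. So $V\mapsto\xi$ is an asymptotically isometric isomorphism $\cV_z\to\ft$, and $\|\db V\|=(1+o(1))|\xi z|$. By Lemma \ref{rate} and \eqref{bochner}, $\rho(X_z)$ is the minimum of $\|\db V\|^2$. This proves (i).

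The map $\kappa\mapsto w$ is an asymptotically isometric isomorphism, and takes $\db\cV_z$ onto $\ft z$. Hence the image $H_z$ of $\cH_z$ is an asymptotically orthogonal complement of $\ft z$. For $w\in H_z$ and $\xi\in\fa$, Lemma \ref{horizontal} and \eqref{gauge} give
\begin{equation*}
\partial_w\sum_a\beta_a(\xi)\|s_a\|^2=\langle\cL_vs,\xi s\rangle=0.
\end{equation*}
Counting dimensions, we find $T_z\cN=H_z\oplus i\fa z$. The space $i\fa z$ has zero Kodaira-Spencer class and is orthogonal to $\fa z$ for $\re\langle\cdot,\cdot\rangle$. This proves (ii).
\end{proof}

\section{Normalized points and shortest vectors}

The set $\cN$ is defined through the unknown \ke metrics. In this section, we show that its points are close to the shortest vectors of their orbits. The components $z_\chi$ can have very different sizes, so we treat one scale at a time.

\subsection{Shrinking the small components}

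Let $z_j\in\cN$ tend to $0$, and let $\Lambda\subsetneq\fa^*$ be a subspace, with annihilator $\Lambda^\perp\subset\fa$. Let $P$ be the projection of $E$ onto $\bigoplus_{\chi\notin\Lambda}E_\chi$. Put $r_j=|Pz_j|$. This number is positive, because $z_j$ has finite stabilizer. We call $\Lambda$ {\it dominant} if it is spanned by weights $\chi$ with $|z_{j,\chi}|/r_j\to\infty$. The zero subspace is dominant.

\begin{lemma}\label{path}
If $\Lambda$ is dominant, then $D(X_{z_j})=O(r_j)$, and $\langle\xi z_j,z_j\rangle=o(r_j^2)$ for every $\xi\in\Lambda^\perp$.
\end{lemma}

\begin{proof}
For $y\in PE$, define $\sigma(y)\in(\Lambda^\perp)^*$ by $\sigma(y)(\xi)=\langle\xi y,y\rangle$, and put $\ell(y)=\inf_{\eta\in\Lambda^\perp}|e^\eta y|$. The function $\ell$ is homogeneous and nondecreasing in each $|y_\chi|$, hence lower semicontinuous. If $\sigma(y)=0$, then $\ell(y)=|y|$ by convexity. Compactness of the unit sphere now gives
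\begin{equation}\label{KN}
|y|^2\leq C\big(\ell(y)^2+|\sigma(y)|\big).
\end{equation}

For $t\geq0$, let $z(t)=e^{\tau(t)}e^{-tP}z_j$, with $\tau(t)\in\fa$, be the normalized point in the orbit of $e^{-tP}z_j$. Put $y(t)=Pz(t)$. Then $\tau(0)=0$ and $\dot z=\dot\tau z-y$. Since $|e^{-tP}z_j|\leq|z_j|$, the conclusions of Lemma \ref{normalized} hold uniformly in $t$ as $j\to\infty$. In particular, Corollary \ref{consequences} (ii) holds along the whole path, with a number $\delta_j\to0$ in place of $o(1)$. For $\eta\in\fa$, write $\dot z=(\dot\tau-\eta)z+(\eta z-y)$ and pair with $\dot z$. This gives
\begin{equation*}
|\dot z|\leq\delta_j\big(|\dot z|+|\eta z-y|\big)+|\eta z-y|.
\end{equation*}
Thus, for large $j$,
\begin{equation}\label{speed}
|\dot z|\leq2|\eta z-y|\quad\text{for all }\eta\in\fa.
\end{equation}

Put $R=Mr_j$, where $M>1$ will be fixed below. Let $[0,t_1)$ be the maximal interval on which $|y|<R$ and $|\chi(\tau)|<1$ for all weights $\chi\in\Lambda$. In what follows, $C$ depends only on the weights and on $\Lambda$. We claim that
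\begin{equation}\label{length}
\int_0^{t_1}|\dot z|\,dt\leq CR.
\end{equation}
Let $P_\chi\in\{0,1\}$ be the eigenvalue of $P$ on $E_\chi$. Fix $0<\theta<1$ and a set $S$ of weights. Consider the times $t<t_1$ at which $S=\{\chi:|z_\chi(t)|>\theta R\}$. There are two cases.

Suppose that some $\eta_S\in\fa$ satisfies $\chi(\eta_S)=P_\chi$ for all $\chi\in S$. Then \eqref{speed} gives $|\dot z|\leq C\theta R$ at these times.

Otherwise, there is a relation $\sum_{\chi\in S}c_\chi\chi=0$ with $\sum_{\chi\in S}c_\chi P_\chi=1$. Then $\sum_{\chi\in S}c_\chi\log|z_\chi(t)|+t$ is constant. At the times considered, each $\log|z_\chi|$ with $\chi\in S$ stays in a fixed interval. Its length is $2$ if $\chi\in\Lambda$, and $|\log\theta|$ otherwise. So these times lie in an interval of length $C(1+|\log\theta|)$.

We conclude that $|\dot z|\leq C\theta R$ outside a set of times of measure $C(1+|\log\theta|)$. Also, $|\dot z|\leq2R$ throughout, by \eqref{speed}. Integrating over $\theta$ proves \eqref{length}.

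For $\chi\in\Lambda$ we have $z_\chi(t)=e^{\chi(\tau(t))}z_{j,\chi}$. By \eqref{length} and dominance, $\chi(\tau(t))\to0$ as $j\to\infty$, uniformly on $[0,t_1)$, for a spanning set of $\Lambda$ and hence for all $\chi\in\Lambda$. So $\tau(t)$ is within $o(1)$ of $\Lambda^\perp$, and
\begin{equation}\label{decay}
\ell(y(t))\leq2e^{-t}r_j.
\end{equation}
For $\xi\in\Lambda^\perp$ we have $\xi z=\xi y$ and $\frac{d}{dt}\langle\xi z,z\rangle=2\re\langle\dot z,\xi z\rangle$. Hence Corollary \ref{consequences} (ii) and \eqref{length} give
\begin{equation}\label{moment}
|\sigma(y(t))-\sigma(y(0))|\leq C\delta_jR^2.
\end{equation}
Now \eqref{KN} yields $|y(t)|^2\leq C(r_j^2+\delta_jR^2)$. If we first fix $M$ large and then take $j$ large, this is at most $R^2/2$. Therefore $t_1=\infty$.

By \eqref{length}, $z(t)$ converges to a point $z_\infty\in B$. The Gram matrices of $s$ stay close to the identity along the path. So $X_{z_\infty}$ is projectively equivalent to a limit of orthonormally embedded surfaces, and is \ke by Facts \ref{compact}. By Facts \ref{slice}, the orbit of $z_\infty$ is closed. On the other hand, $\ell(Pz_\infty)=0$ by \eqref{decay}, so $z_\infty-Pz_\infty$ lies in the closure of this orbit. It follows that $Pz_\infty=0$.

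Letting $t\to\infty$ in \eqref{moment} proves the second assertion. Moreover, $z_\infty$ is fixed by $\exp\Lambda^\perp$, so $X_{z_\infty}\in\Sigma_d$. The first assertion follows from \eqref{length} and Corollary \ref{consequences} (ii).
\end{proof}

\subsection{Induction on the scales}

\begin{proposition}\label{balance}
Let $r>0$, let $z_j\in\cN$ tend to $0$, and let $e^{\tau_j}z_j$, with $\tau_j\in\fa$, be shortest in the orbit of $z_j$. Then $\tau_j\to0$, and $D(X_{z_j})^2=O(\rho(X_{z_j}))$.
\end{proposition}

\begin{proof}
It suffices to prove both assertions along a subsequence. Suppose that $\Lambda$ is dominant and that $\chi(\tau_j)\to0$ for all $\chi\in\Lambda$. This is true for $\Lambda=0$. We may assume that $|z_{j,\chi}|^2/r_j^2\to a_\chi$ for every weight $\chi\notin\Lambda$. Then $\sum a_\chi=1$. By Lemma \ref{path}, $\sum a_\chi\chi$ vanishes on $\Lambda^\perp$.

Write $\tau_j=\tau_j'+\varepsilon_j$, with $\tau_j'\in\Lambda^\perp$ and $\varepsilon_j\to0$. In the inequality $|e^{\tau_j}z_j|^2\leq|e^{\varepsilon_j}z_j|^2$, the terms with $\chi\in\Lambda$ cancel. Dividing by $r_j^2$ gives $\sum a_\chi e^{2\chi(\tau_j')}\leq1+o(1)$. Therefore
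\begin{equation*}
\sum_{\chi\notin\Lambda}a_\chi\big(e^{2\chi(\tau_j')}-1-2\chi(\tau_j')\big)\leq o(1).
\end{equation*}
All terms are nonnegative, so $\chi(\tau_j)\to0$ whenever $a_\chi>0$.

Let $\Lambda'\supsetneq\Lambda$ be spanned by $\Lambda$ and these weights. If $\Lambda'\neq\fa^*$, then $\Lambda'$ is dominant, and we repeat the argument with $\Lambda'$. We thus reach a step at which $\Lambda'=\fa^*$, and so $\tau_j\to0$. At this last step, the weights with $\liminf|z_{j,\chi}|/r_j>0$ span $\fa^*$. Corollary \ref{consequences} (i) then gives $\rho(X_{z_j})\geq cr_j^2$ for some $c>0$. Lemma \ref{path} gives $D(X_{z_j})=O(r_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $X_j\to X_0$, then the shortest vectors representing the $X_j$ tend to $0$. By Lemma \ref{normalized}, so do the corresponding normalized points. Part (ii) now follows from Corollary \ref{consequences} (i) and Proposition \ref{balance}.

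By Facts \ref{compact}, $\rho$ tends to zero along every path which converges to a point of $\Sigma_d$. Hence Lemma \ref{lipschitz} gives $\rho\leq CD^2$.

For the lower bound, note that $D$ is finite at some points by Lemma \ref{path}, and hence everywhere, since $M_d$ is connected. Suppose that $D(X_j)^2/\rho(X_j)\to\infty$. We may assume that $X_j\to X_0\in\overline M_d$. By Proposition \ref{balance}, $X_0\notin\Sigma_d$. Thus $\rho(X_j)$ has a positive limit, and $\cN=B^\circ$. Near $0$, this set is the complement of a proper analytic subset in a ball. By Corollary \ref{consequences} (ii), it has finite Weil-Petersson diameter there. Hence $D(X_j)$ is bounded, a contradiction.
\end{proof}

\section{The cases of five and six points blown up}

We now prove Theorem \ref{explicit}.

\subsection{Five points blown up}
By \cite{MM,OSS}, $\overline M_4$ is the quotient by M\"obius transformations of the set of unordered quintuples $(\nu_i)$ in which no three points coincide. The normalization of the center of mass is unique up to rotation, and is continuous on this set, by the Kempf-Ness theorem. By compactness, it suffices to compare $\rho$ and $\delta$ near each point $X_0\in\overline M_4$. If $X_0$ is smooth, both have positive limits.

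Otherwise, the quintuple has one or two double points. For each double point $\nu$, choose coordinates $x_1,x_2$ which enter the two quadrics through $x_1x_2$ and $\nu x_1x_2$. The torus has one factor for each double point, scaling $x_1$ and $x_2$ inversely. The coordinate points $p_1,p_2$ are nodes. We deform $X_0$ by adding $a_1x_1^2+a_2x_2^2$ to the second quadric.

Near $p_1$, put $x_1=1$ and eliminate $x_2$ by the first quadric. What remains is a function of three variables with a nondegenerate critical point at the origin and critical value $a_1$. By the equivariant Morse lemma, we may take $\sqrt{a_1}$ as the coordinate on $\fh_{p_1}$, and likewise $\sqrt{a_2}$ on $\fh_{p_2}$. If there is only one double point, we also vary the cross ratio of the four distinct points. We then have $2+r$ parameters which are independent to first order, so the family is semi-universal.

The coordinates $\sqrt{a_1}$ and $\sqrt{a_2}$ have opposite weights. At a shortest vector, both $|a_1|$ and $|a_2|$ are therefore comparable to the invariant $|a_1a_2|^{1/2}$. By Theorem \ref{main} (ii), $\rho$ is comparable to the minimum of $|a_1a_2|^{1/2}$ over the double points. The double point $\nu$ splits into $\nu\pm2\sqrt{a_1a_2}$, so this minimum is comparable to $\delta$. This proves part (i).

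\subsection{Six points blown up}
By \cite{OSS}, $\overline M_3$ is the GIT quotient of the space of cubic surfaces. Hence $\Sigma_3$ consists of the single surface $X_0=\{x_1x_2x_3=x_0^3\}$. The first assertion of part (ii) follows from Facts \ref{compact}.

The surface $X_0$ has three $A_2$-points $p_i$. By the equivariant Morse lemma, the family \eqref{cubic} has the form $y_1y_2=y_3^3+a_iy_3+b_i$ near $p_i$. Since $\dim Z=6$, it is semi-universal. The space $\fh_{p_i}$ consists of the triples of roots $\alpha=(\alpha_1,\alpha_2,\alpha_3)$, whose sum is zero. The periods of $\Omega=dy_1\wedge dy_3/y_1$ over the vanishing spheres are $2\pi i(\alpha_j-\alpha_l)$. Up to the sign of the intersection form, these spheres are the roots $e_j-e_l$ of $A_2$. Thus $q_{p_i}(\alpha)=4\pi^2N_i$.

We have $X_0=\PP^2/\ZZ_3$, where $x_i=u_i^3$ and $x_0=u_1u_2u_3$. The \ke metric is $\omega_0=3i\partial\db\log|u|^2$. In the chart $u_1=1$ we have $(y_1,y_2,y_3)=(u_2^3,u_3^3,u_2u_3)$ and $\Omega_0=3\,du_2\wedge du_3$. At the origin, the densities of $\Omega_0\wedge\overline\Omega_0$ and $\mu_0$ with respect to Lebesgue measure are $36$ and $6/\pi^2$. By symmetry, Definition \ref{norm} becomes
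\begin{equation*}
|z|^2=\tfrac23(N_1+N_2+N_3).
\end{equation*}

Let $\xi=\sum\theta_iu_i\partial/\partial u_i$ with $\sum\theta_i=0$. It acts on $\fh_{p_i}$ with weight $-3\theta_i$. Thus $N=(N_1N_2N_3)^{1/3}$ is invariant, and $N_1=N_2=N_3=N$ at a shortest vector. There $|\xi z|^2=6N\sum|\theta_i|^2$. The point with coordinates $t_i=|u_i|^2/|u|^2$ is uniformly distributed on the standard simplex, so
\begin{equation*}
\|\xi\|^2=3\int\Big(\sum|\theta_i|^2t_i-\Big|\sum\theta_it_i\Big|^2\Big)d\mu_0=3\Big(\frac13-\frac1{12}\Big)\sum|\theta_i|^2=\frac34\sum|\theta_i|^2.
\end{equation*}
The quotient is $8N$, and part (ii) follows from Theorem \ref{main} (ii).

\section{Comments on the remaining cases}

\subsection{At most four points blown up}
There are only finitely many del Pezzo surfaces of degree at least five, so the question of dependence on moduli does not arise. We do not compute the rate of the quintic surface. The constants $C$ in Theorems \ref{main} and \ref{explicit} come from compactness and are not explicit.

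\subsection{Higher dimensions}
Section \ref{eigen} is valid in every dimension. The rest of the proof uses simultaneous resolution, the smoothness of $Z$, and the fact that $T$ is a torus. We do not know whether the lower bound $\rho\geq C^{-1}D^2$ holds for $n\geq3$. What we can prove is that the rate degenerates at most polynomially.

Let $\overline M$ be the moduli space of smoothable K-polystable Fano varieties of dimension $n\geq2$. It is projective \cite{LWX,XZ}, and we give it the distance induced by a projective embedding. Let $\Sigma\subset\overline M$ be the locus of varieties with infinite automorphism group.

\begin{proposition}
There are $c,a>0$ such that $\rho(X)\geq c\,\dist(X,\Sigma)^a$ for every smooth $X\in\overline M\setminus\Sigma$.
\end{proposition}

\begin{proof}
The statements on orthonormal bases in Facts \ref{compact} hold in every dimension \cite{DS}. Thus the Hilbert points of the orthonormal embeddings lie in a compact semialgebraic set $Y$ of smoothable K-semistable varieties. There is a continuous semialgebraic map $\pi:Y\to\overline M$ \cite{LWX}. For $y\in Y$, let $F(y)$ be the minimum of $|A\cdot y|$ over the traceless matrices $A$ of norm one. If $F(y)=0$, then $y$ has infinite stabilizer, and so $\pi(y)\in\Sigma$. The \L ojasiewicz inequality gives $F(y)^2\geq c\,\dist(\pi(y),\Sigma)^a$. It remains to prove that $F([X])\leq C\sqrt{\rho}$ when $\rho=\rho(X)$ is small.

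Let $V$ be the field attached to a first eigenfunction, with $\|V\|=1$. By \eqref{partial}, \eqref{lie}, \eqref{bochner} and H\"ormander's estimate,
\begin{equation*}
\cL_Vs=(A+b)s+u,\qquad\|u\|\leq C\sqrt\rho,
\end{equation*}
where $A$ is traceless and $b$ is a scalar. The field $V$ is bounded in $L^{2n/(n-1)}$. By compactness, the Fubini-Study and \ke metrics are uniformly equivalent outside a set of arbitrarily small measure. So the Fubini-Study length of $V$ is bounded below in $L^2(\mu)$. For small $\rho$, \eqref{affine} then bounds $|A|$ from below.

Let $f$ be a homogeneous polynomial vanishing on $X$, of the fixed degree used to embed the Hilbert scheme. Then $df_s(\cL_Vs)=0$ and $df_s(s)=0$. Hence the restriction of $A\cdot f$ to $X$ is, up to sign, $df_s(u)$, whose norm is at most $C|f|\sqrt\rho$. By compactness, the $L^2$-norm on polynomials modulo the ideal is uniformly equivalent to the quotient norm. Thus $|A\cdot[X]|\leq C\sqrt\rho$.
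\end{proof}

\end{document}
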